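\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fV}{\mathfrak V}
\newcommand{\scrM}{\mathscr M}
\newcommand{\bS}{\mathbf S}
\newcommand{\btau}{{\boldsymbol\tau}}
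\newcommand{\brho}{{\boldsymbol\rho}}
\newcommand{\bomega}{{\boldsymbol\omega}}
\newcommand{\bsigma}{{\boldsymbol\sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\virt}{\mathrm{virt}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The splitting formula for toric gluing strata]{A short proof of the splitting formula for toric gluing strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu's splitting formula computes the virtual class of a moduli space of punctured logarithmic maps by cutting the domain at nodes that map to toric strata. We derive it from the gluing theorems of Abramovich, Chen, Gross and Siebert by taking the divisor of one rational function. The proof also shows that when the target is non-reduced and the cut edges form loops, the formula must be restricted to certain connected components. An example shows that this restriction is necessary.
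\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The classical degeneration formula \cite{LR,IP,Li} computes Gromov--Witten invariants from a degeneration into two components that meet along a smooth divisor. Logarithmic Gromov--Witten theory \cite{GS,Ch,AC} allows any log smooth degeneration. The invariants of the central fiber are then a sum over tropical types \cite{ACGS1}, and the punctured maps of \cite{ACGS2} make it possible to cut each type along its edges. Reassembling the pieces involves a fiber product of fine, saturated (fs) log stacks, whose class is hard to compute in general.

Wu \cite{Wu} computed this class when the cut nodes map to toric strata. In this paper we give a shorter proof of that theorem. We start from the same foundations \cite{ACGS2} and use no result of \cite{Wu}.

\subsection{The main results}\label{sec:results}
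Let $B=\Spec(Q_B\to\kk)$ be a log point, with $Q_B$ any sharp toric monoid. Let $X\to B$ be a projective log smooth morphism of fs log schemes with Zariski log structures. By a \emph{type} we mean a decorated tropical type that is realizable over $B$. A type $\btau$ determines a moduli space $\scrM(X/B,\btau)$ of stable punctured maps with a virtual class.

Fix $\btau$ and a set $\bS$ of its edges. Cutting each $p\in\bS$ into two legs $p^+,p^-$ produces types $\btau_1,\dots,\btau_r$ and a finite splitting morphism
\[
\delta:\scrM(X/B,\btau)\longrightarrow\prod_{i=1}^r\scrM(X/B,\btau_i).
\]
Let $\bS_i$ be the set of new legs of $\btau_i$, and write $i(h)=i$ for $h\in\bS_i$. The node $p$ maps to the closed stratum $V_p\subset X$ of the cone $\bsigma(p)$ that $\btau$ assigns to $p$.

\begin{assumption}\label{ass}
The morphism $X\to B$ is integral and $\ol\cM_X$ is globally generated. For $p\in\bS$, the scheme $\ul V_p$ is a toric variety whose orbits are the log strata of $V_p$.
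\end{assumption}

Let $O_p\subset V_p$ be the open orbit, and put
\[
M_p=\Gamma(O_p,\cM^{\gp}_{V_p})/\kk^\times,\qquad N_p=\Hom(M_p,\ZZ),\qquad N_B=\Hom(Q_B,\ZZ).
\]
By Lemma~\ref{lem:coord}, $N_p$ is a lattice and every cone of $\Sigma(X)$ containing $\bsigma(p)$ embeds in $N_{p,\RR}$. The morphism to $B$ gives $\pi_p:N_p\to N_B$. This map has finite cokernel, because integrality makes $Q_B$ inject into the stalks of $\ol\cM_X$.

Let $\Gamma$ be the connected graph with vertices $1,\dots,r$ and edges $\bS$. The group $H^1(\Gamma,N_B)$ is the quotient of $N_B^{\bS}$ by the tuples $(b_{i(p^+)}-b_{i(p^-)})_p$ with $b_i\in N_B$. Define
\begin{equation}\label{eq:N}
\pi=(\pi_p)_p:\bigoplus_{p\in\bS}N_p\longrightarrow H^1(\Gamma,N_B),\qquad N=\ker\pi .
\end{equation}
Then $N$ is a saturated sublattice of rank $\sum_p\rk N_p-(|\bS|-r+1)\rk Q_B^{\gp}$.

Consider a tuple $[\brho]=(\brho_1,\dots,\brho_r)$ of types with contractions $\brho_i\to\btau_i$. Let $\wt\rho_i$ be the closed cone of tropical maps of type $\brho_i$ with a chosen point on each leg in $\bS_i$, and put $\wt\rho=\prod_i\wt\rho_i$. Subtracting the position of the point on $p^-$ from that of the point on $p^+$ defines an integral linear map
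\[
\eps_\brho:\wt\rho\longrightarrow N_\RR .
\]
It lands in $N_\RR$ because each of the $r$ tropical curves lies over a single point of $\Sigma(B)$. Similarly, let $\wt\tau$ be the cone of tropical maps of type $\btau$ with a chosen point on each edge in $\bS$. Put
\[
d=\dim\wt\tau+\rk N .
\]

\begin{definition}\label{def:generic}
Let $\cT$ be the finite set of isomorphism classes of tuples $[\brho]$ for which all $\scrM(X/B,\brho_i)$ are non-empty.
\begin{enumerate}
\item A vector $\fV\in N$ is a \emph{generic displacement vector} if $\fV\notin\eps_\brho(\wt\rho)$ for all $[\brho]\in\cT$ with $\dim\wt\rho<d$.
\item $\Delta(\fV)$ is the set of $[\brho]\in\cT$ with $\dim\wt\rho=d$ and $\fV\in\eps_\brho(\wt\rho)$.
\item $m_{[\brho]}$ is the index of the lattice $\eps_\brho(N_{\wt\rho})$ in its saturation.
\end{enumerate}
\end{definition}

If $\pi$ is not surjective, there is an obstruction to gluing that the tropical data do not detect. In Section~\ref{sec:equations} we attach to each point of $\prod_i\scrM(X/B,\btau_i)$ a character of the finite group $N^\perp/\im\pi^*$. This character is locally constant. For a Chow class $\alpha$, let $\alpha^\circ$ be the part of $\alpha$ on the components where the character is trivial.

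\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, every generic displacement vector $\fV$ satisfies
\begin{equation}\label{eq:main}
\delta_*[\scrM(X/B,\btau)]^{\virt}
=\sum_{[\brho]\in\Delta(\fV)}m_{[\brho]}
\Bigg(\prod_{i=1}^r\frac{j_{\brho_i\btau_i*}[\scrM(X/B,\brho_i)]^{\virt}}{|\Aut(\brho_i/\btau_i)|}\Bigg)^{\!\circ},
\end{equation}
where $j_{\brho_i\btau_i}:\scrM(X/B,\brho_i)\to\scrM(X/B,\btau_i)$ is induced by the contraction. If $\pi$ is surjective, the symbol $\circ$ can be omitted. This is the case if $X$ is reduced, if $\Gamma$ is a tree, or if $Q_B=0$.
\end{theorem}

\begin{remark}\label{rem:compare}
We compare this statement with \cite[Theorem 1.6]{Wu}.

(1) The symbol $\circ$ does not appear there. Appendix~\ref{app} shows that the formula without it can fail for non-reduced $X$. Thus \eqref{eq:main} is Wu's formula whenever $\pi$ is surjective, and is its corrected form otherwise. The factor $m_{[\brho]}$ is taken once for each tuple, as in Wu's proof.

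(2) In \cite[Definition 1.4]{Wu}, the lattice of displacement vectors is written as a relative product over $N_B$ and is assigned the rank displayed after \eqref{eq:N}. We read it as $N$, the lattice of that rank which receives the maps $\eps_\brho$. A vector outside $N$ lies in no cone $\eps_\brho(\wt\rho)$. Wu's proof also excludes such vectors, since it lifts $\fV$ along the difference map.

(3) Wu calls $\fV$ generic if $\eps_\brho$ has full rank for every tuple with $\dim\wt\rho=d$ and $\fV\in\eps_\brho(\wt\rho)$. This implies our condition, by the following argument from \cite[Remark 1.5]{Wu}. Suppose $\dim\wt\rho<d$. Since $\eps_\brho$ kills $\wt\tau$ (Lemma~\ref{lem:cut}), its rank is less than $\rk N$. Attach new vertices of genus and class zero, by edges of contact order zero, until the dimension is $d$. The image of $\eps_\brho$ does not change, so it contains no vector that is generic in Wu's sense. The rank bound also shows that generic vectors in our sense exist.
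\end{remark}

\subsection{Idea of the proof and structure of the paper}
A toric stratum has global logarithmic coordinates. Gluing therefore means solving equations $s=1$, where $s$ is the ratio of the coordinates on the two sides of the cut nodes. Suppose there is only one equation and $s$ is a rational function. Then $\{s=1\}$ is rationally equivalent to the divisor of zeros of $s$, which is a sum of strata. In general we use the family
\[
K=\{s=t^{\fV}\},\qquad t\in\PP^1 .
\]
The divisor of $1-t^{-1}$ on $K$ gives the difference of the two sides of \eqref{eq:main}. To compute it we need the equations to be transverse, and this holds because a torus action rescales them independently.

Section~\ref{sec:background} states what we use from \cite{ACGS2}. Section~\ref{sec:FS} computes the divisor, without reference to curves. Section~\ref{sec:proof} constructs the coordinates and the torus action, and proves Theorem~\ref{thm:main}.

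\subsection{Other approaches}
The closest work is \cite{Wu}, which contains the only earlier proof known to us. Displacement by a generic vector is due to Fulton and Sturmfels \cite{FS}. Wu proves their rule with a family over $\PP^1$ swept out by a one-parameter subgroup \cite[Lemma 3.2]{Wu}, and we take this idea from there. Wu then extends the rule to toric strata and toric stacks, analyzes the fs products of the $V_p$ over $B$, and patches the resulting local families. A comparison of several lattice indices identifies the multiplicity. Here $K$ is defined by global equations and no product over $B$ is computed, so these steps are not needed.

Viewing a toric variety as a subfunctor of a logarithmic torus goes back to Kato; see \cite{RW}. Lattice indices as gluing multiplicities appear in \cite{NS}, and Gross \cite{Gr} obtains them for general gluing strata under tropical transversality and flatness hypotheses. Parker \cite{Pa} and Ranganathan \cite{Ra} prove gluing formulas using exploded manifolds and expansions, respectively. More recently, Herr, Holmes and Spelier \cite{HHS} proved splitting and loop theorems for their theory of pierced maps, and Johnston \cite{Jo} expressed the punctured classes of a log modification through strata of the original moduli space. These results concern different statements from Theorem~\ref{thm:main}.

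\subsection{Conventions}
The field $\kk$ is algebraically closed of characteristic zero, and unmarked products are over $\kk$. Chow groups are those of \cite{Kr}, with rational coefficients. For a lattice $L$ we put $T_L=L\otimes\mathbb G_m$. A cone $\omega$ spans a lattice $N_\omega$ and defines an affine toric variety $S_\omega$. For a face $\rho\subset\omega$, the orbit closure $V_\omega(\rho)\subset S_\omega$ carries the restriction of the toric log structure. The \emph{cone} of a point or stratum of a log stack is the dual cone of the stalk of $\ol\cM$. Interiors of cones are relative interiors.

\section{Punctured maps and the gluing formalism}\label{sec:background}

\subsection{Evaluation stacks}
Let $\cX=\cA_X\times_{\cA_B}B$ be the relative Artin fan. The map $X\to\cX$ is strict and smooth. Let $\fM(\cX/B,\btau)$ be the stack of $\btau$-marked punctured maps to $\cX$. The evaluation stack $\fM^{\ev}_\btau$ records in addition a lift to $\ul X$ of the image of each node in $\bS$. For $\btau_i$ and $\brho_i$ we use the punctures in $\bS_i$ instead. The map $q:\scrM(X/B,\btau)\to\fM^{\ev}_\btau$ has a perfect obstruction theory, and the virtual class is $q^![\fM^{\ev}_\btau]$. We write $\omega$ for the closed cone of tropical maps of a type $\bomega$.

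\begin{theorem}[{\cite[Theorem 3.25, Remarks 3.27 and 3.31]{ACGS2}}]\label{thm:local}
Let $\btau$ be any type. A point of $\fM^{\ev}_\btau$ of type $\bomega$ has a smooth neighborhood with a strict smooth morphism to $V_\omega(\tau)$, which sends the point to the closed orbit. The points over the orbit of a face $\rho$ have as their type the corresponding contraction $\brho$ of $\bomega$.
\end{theorem}

In \cite{ACGS2} this is phrased as idealized log smoothness over $B$, the ideal for a realizable type being that of $V_\omega(\tau)$. Since $B$ is itself idealized log smooth over $\kk$, the chart criterion gives the form above. In particular, $\fM^{\ev}_\btau$ is reduced and its generic points have type $\btau$.

A contraction $\brho_i\to\btau_i$ induces a finite representable morphism $\fM^{\ev}_{\brho_i}\to\fM^{\ev}_{\btau_i}$. Its base change along $q$ is $j_{\brho_i\btau_i}$, compatibly with the obstruction theories \cite[\S\S3.5, 4.2]{ACGS2}. Its image is the closure $\fM^{\ev}_{\brho_i/\btau_i}$ of the locus of maps of type $\brho_i$. The fiber over such a map is the set of identifications of its type with $\brho_i$ over $\btau_i$, so the degree is $|\Aut(\brho_i/\btau_i)|$. Virtual pullback commutes with finite pushforward \cite[Theorem 4.1]{Ma}, and hence
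\begin{equation}\label{eq:strata}
q^![\fM^{\ev}_{\brho_i/\btau_i}]=\frac{j_{\brho_i\btau_i*}[\scrM(X/B,\brho_i)]^{\virt}}{|\Aut(\brho_i/\btau_i)|}.
\end{equation}

\begin{theorem}[{\cite[Theorem C]{ACGS2}}]\label{thm:C}
Splitting defines a finite representable morphism $\delta^{\ev}:\fM^{\ev}_\btau\to\prod_i\fM^{\ev}_{\btau_i}$. Its base change along $q:\prod_i\scrM(X/B,\btau_i)\to\prod_i\fM^{\ev}_{\btau_i}$ is $\delta$, and
\[
\delta_*[\scrM(X/B,\btau)]^{\virt}=q^!\,\delta^{\ev}_*[\fM^{\ev}_\btau].
\]
\end{theorem}

\subsection{Logarithmic evaluation and gluing}
Following \cite[\S5.2]{ACGS2}, we enlarge the log structure of $\fM(\cX/B,\btau_i)$. Restrict the log structure of the universal curve to each puncture in $\bS_i$, amalgamate these over the basic log structure, saturate, and pass to the reduction. The result $\wt\fM_i$ has the same underlying stack \cite[Proposition 5.5]{ACGS2}. Its cone at a point of type $\bomega_i$ is the fiber product over $\omega_i$ of the cones of these legs, which is $\wt\omega_i$. Each $h\in\bS_i$ now gives a log morphism $\wt\fM_i\to\cX$, whose tropicalization is the position of the point on $h$.

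For $h=p^\pm$ write $V_h,N_h,\pi_h$ for $V_p,N_p,\pi_p$. Define
\begin{equation}\label{eq:Y}
Y_i=\wt\fM_i\times_{\cX^{\bS_i}}X^{\bS_i}=\wt\fM_i\times_{\cX^{\bS_i}}\prod_{h\in\bS_i}V_h,
\qquad Y=\prod_{i=1}^rY_i .
\end{equation}
The two descriptions of $Y_i$ agree because the first is reduced and the marking sends the puncture $h$ into $V_h$. The stack $Y$ has the same underlying stack as $\prod_i\fM^{\ev}_{\btau_i}$, and it comes with log morphisms $\ev_h:Y\to V_h$.

\begin{theorem}[{\cite[Theorem D, Propositions 3.33 and 5.5]{ACGS2}}]\label{thm:D}
Let $Z\to Y$ be the equalizer, in fs log stacks, of the two morphisms $(\ev_{p^+})_p$ and $(\ev_{p^-})_p$ from $Y$ to $X^{\bS}$. Then $\ul Z_{\red}\to\ul Y$ is isomorphic to $\delta^{\ev}$.
\end{theorem}

The statement in \cite{ACGS2} uses weakly marked maps and products over $B$. Weak markings change the stacks only by nilpotents. Products over $B$ give the same $Z$, since $\Gamma$ is connected and so the equations $\ev_{p^+}=\ev_{p^-}$ force the $r$ maps to $B$ to agree.

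We also need the tropical version of gluing.

\begin{lemma}\label{lem:cut}
The part of the face $\prod_i\wt\tau_i\subset\wt\rho$ on which $\eps_\brho$ vanishes is $\wt\tau$. It meets the interior of that face.
\end{lemma}

\begin{proof}
The legs $p^+$ and $p^-$ have opposite contact orders. If their chosen points have the same image, we truncate the legs there and join them to an edge with a chosen point. Cutting reverses this. Now take a tropical map of type exactly $\btau$ and cut it at the midpoints of the edges in $\bS$. All lengths are positive, and all vertices and chosen points lie in the interiors of their cones. This is an interior point of $\prod_i\wt\tau_i$.
\end{proof}

\section{A Fulton--Sturmfels formula for logarithmic stacks}\label{sec:FS}

In this section $Y$ is any fs log algebraic stack of finite type, $N$ is any lattice with dual $M$, and
\[
s:M\longrightarrow\Gamma(Y,\cM_Y^{\gp})
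\]
is a homomorphism. On a stratum with cone $\rho$, the reduction of $s$ modulo units is dual to a map $\eps:N_\rho\to N$. Let $Z(s)\subset Y$ be the subfunctor of those morphisms from fs log schemes under which every $s(m)$ pulls back to $1$.

\begin{definition}
An \emph{adapted chart} consists of a cone $\omega$, a face $\theta$, a linear map $\eps:N_\omega\to N$, and strict smooth morphisms
\[
Y\longleftarrow U\longrightarrow V_\omega(\theta)\times T_N
\]
from a log scheme $U$, with the following properties.
\begin{enumerate}
\item The image of $U$ meets the closed orbit.
\item On $U$, the section $s(m)$ is the pullback of the character $(\eps^*m,m)$ of $S_\omega\times T_N$.
\item The cone $\theta_0=\theta\cap\ker\eps$ meets the interior of $\theta$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:FS}
Let $d$ be an integer, and suppose that $Y$ is covered by adapted charts with $\dim\theta_0+\rk N=d$. Let $\fV\in N$, and suppose that $\fV\notin\eps(\rho)$ for every stratum whose cone $\rho$ has dimension less than $d$. Then $Z(s)$ is represented by an fs log stack with a finite morphism $\iota:Z(s)\to Y$, and in $A_*(Y)$
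\[
\iota_*[Z(s)_{\red}]=\sum_W\,[N:\eps(N_\rho)]\cdot[\ol W].
\]
The sum is over the strata $W$ whose cone $\rho$ satisfies $\dim\rho=d$ and $\fV\in\eps(\rho)$. The indices that occur are finite.
\end{proposition}

\begin{proof}
Give $\PP^1$ its toric log structure and coordinate $t$. Let $K'\subset Y\times\PP^1$ be the subfunctor defined by
\begin{equation}\label{eq:K}
s(m)=t^{\langle m,\fV\rangle}\qquad(m\in M).
\end{equation}
Its fiber over $t=1$ is $Z(s)$.

\smallskip
\emph{Step 1: the family in a chart.}
Fix an adapted chart and put
\[
\hat N=N_\omega\oplus\ZZ,\qquad \hat\eps(w,a)=\eps(w)-a\fV,\qquad
\kappa=(\omega\times\RR_{\ge0})\cap\ker\hat\eps .
\]
We form the toric variety $S_\kappa$ with respect to the whole lattice $\hat N$. The map $(\mathrm{id},-\hat\eps):\hat N\to\hat N\oplus N$ defines a toric morphism
\[
f:S_\kappa\longrightarrow S_\omega\times\Aff^1\times T_N .
\]
We claim that over $U\times\Aff^1$ the functor $K'$ is the base change of $f$.

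Let $Q$ be the monoid dual to $\omega\times\RR_{\ge0}$. A morphism from an fs log scheme $R$ to the target of $f$ is a homomorphism $Q\oplus M\to\Gamma(R,\cM_R)$. Equations \eqref{eq:K} say that its groupification kills all $(\hat\eps^*m,m)$. Equivalently, it factors through the surjection
\[
Q\oplus M\longrightarrow Q+\hat\eps^*M\subset Q^{\gp},\qquad (x,m)\longmapsto x-\hat\eps^*m .
\]
Since $\cM_R$ is saturated, it then extends uniquely to the saturation of $Q+\hat\eps^*M$, which is the monoid dual to $\kappa$. This proves the claim.

It also shows that $f$ is a normalization followed by a closed embedding, so $f$ is finite. The same argument applies near $t=\infty$, with $-\fV$ in place of $\fV$. Hence $K'$ is represented by an fs log stack finite over $Y\times\PP^1$, and $Z(s)$ is finite over $Y$. Put $K=K'_{\red}$.

For a face $\gamma$ of $\kappa$, let $\rho(\gamma)$ be the smallest face of $\omega$ containing the projection of $\gamma$. The orbit of $\gamma$ maps to the orbit of $\rho(\gamma)$ in $S_\omega$. Moreover, $\gamma$ is the intersection of $\ker\hat\eps$ with $\rho(\gamma)\times0$ or with $\rho(\gamma)\times\RR_{\ge0}$. So if $\rho(\gamma)\supset\theta$, then $\gamma$ contains the face $\theta_0=\theta_0\times0$ of $\kappa$. The converse holds because $\theta_0$ meets the interior of $\theta$. The reduced preimage of $V_\omega(\theta)$ in $S_\kappa$ is therefore $V_\kappa(\theta_0)$. Reduction commutes with smooth base change, so over $U\times\Aff^1$ the stack $K$ is the base change of
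\[
V_\kappa(\theta_0)\longrightarrow V_\omega(\theta)\times\Aff^1\times T_N .
\]

\smallskip
\emph{Step 2: the rational equivalence.}
On the normal toric variety $V_\kappa(\theta_0)$, the function $t$ is the character $(w,a)\mapsto a$. The one-parameter subgroup $(0,1)\in\hat N$ scales $t$ with weight one, so $\{t\neq0\}\cong\{t=1\}\times\mathbb G_m$. Thus the fiber $K_1$ is a reduced divisor, and it equals $Z(s)_{\red}$. We obtain
\[
\operatorname{div}(1-t^{-1})=[Z(s)_{\red}]-[K_0]
\]
on $K$, which is projective over $Y$. It remains to show that the cycle $[K_0]$ pushes forward to the stated sum. This is an equality of cycles, so we may check it in a chart.

\smallskip
\emph{Step 3: the components of $K_0$.}
Let $\gamma\supset\theta_0$ be a face of $\kappa$ not contained in $\{a=0\}$, and put $\rho=\rho(\gamma)$. Then $\fV\in\eps(\rho)$. The face $\gamma$ meets the interior of $\rho\times\RR_{\ge0}$, so
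\begin{equation}\label{eq:Ngamma}
N_\gamma=(N_\rho\oplus\ZZ)\cap\ker\hat\eps .
\end{equation}
Hence $\dim\gamma=\dim\rho+1-\rk\eps(N_\rho)$, which we rewrite as
\[
\dim\gamma-\dim\theta_0-1=(\dim\rho-d)+\big(\rk N-\rk\eps(N_\rho)\big).
\]
The image of $U$ is open and meets the closed orbit, so it meets every orbit. Thus $\rho$ is the cone of a stratum of $Y$, and $\dim\rho\ge d$ by hypothesis. Both terms on the right are therefore non-negative. It follows that $V_\kappa(\gamma)$ is a divisor in $V_\kappa(\theta_0)$ exactly when $\dim\rho=d$ and $\eps(N_\rho)$ has finite index in $N$.

Conversely, let $\rho\supset\theta$ be a face with $\dim\rho=d$ and $\fV\in\eps(\rho)$. The face $\kappa\cap(\rho\times\RR_{\ge0})$ contains $\theta_0$ and is not contained in $\{a=0\}$. It therefore has a face $\gamma$ of dimension $\dim\theta_0+1$ with these two properties. Then $\rho(\gamma)\subset\rho$ has dimension $d$, so $\rho(\gamma)=\rho$.

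Since $\rho(\gamma)$ determines $\gamma$, the components of $\{t=0\}$ in $V_\kappa(\theta_0)$ correspond bijectively to the faces $\rho\supset\theta$ with $\dim\rho=d$ and $\fV\in\eps(\rho)$.

\smallskip
\emph{Step 4: the multiplicities.}
Let $\gamma$ and $\rho$ correspond. The order of $t$ along $V_\kappa(\gamma)$ is the least positive value of $a$ on $N_\gamma$. By \eqref{eq:Ngamma}, this is the least $a>0$ with $a\fV\in\eps(N_\rho)$, namely
\[
[\eps(N_\rho)+\ZZ\fV:\eps(N_\rho)].
\]
The morphism $V_\kappa(\gamma)\to V_\omega(\rho)\times T_N$ comes from the lattice map
\[
\hat N/N_\gamma\longrightarrow(N_\omega/N_\rho)\oplus N,\qquad (w,a)\longmapsto(w,-\hat\eps(w,a)).
\]
This map is injective by \eqref{eq:Ngamma}, and its cokernel is $N/\hat\eps(N_\rho\oplus\ZZ)$. So the morphism is surjective of degree
\[
[N:\eps(N_\rho)+\ZZ\fV].
\]
The product of the order and the degree is $[N:\eps(N_\rho)]$, as required.
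\end{proof}

\section{Proof of the splitting formula}\label{sec:proof}

We return to the lattice $N$ of \eqref{eq:N} and the stack $Y$ of \eqref{eq:Y}.

\subsection{Coordinates on the gluing strata}
The torus $T_B=T_{N_B}$ acts on $B$ by rescaling the chart $Q_B$, and $B\to\cA_B$ is invariant. So $T_B$ acts on $\cX=\cA_X\times_{\cA_B}B$ through the second factor.

\begin{lemma}\label{lem:coord}
The group $M_p$ is a lattice, and its elements are represented by a homomorphism $M_p\to\Gamma(V_p,\cM^{\gp}_{V_p})$, $m\mapsto z^m$, with the following properties.
\begin{enumerate}
\item $M_p$ surjects onto every stalk of $\ol\cM^{\gp}_{V_p}$.
\item Two morphisms $f,g:R\to V_p$ from an fs log scheme are equal if $f^*z^m=g^*z^m$ for all $m$.
\item $T_{N_p}$ acts on the log scheme $V_p$ so that $z^m$ has weight $m$. The morphism $V_p\to\cX$ is equivariant with respect to $\pi_p:T_{N_p}\to T_B$.
\end{enumerate}
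\end{lemma}

\begin{proof}
Write $V=V_p$ and $j:O\to V$ for the open orbit. Let $M_O$ be the character lattice of $O$, and let $P_0$ be the generic stalk of $\ol\cM_V$. Let $\cM'\subset\cM_V$ consist of the sections that are invertible at the generic point.

By Kato's chart criterion \cite[Theorem 3.5]{Ka1}, $X$ is \'etale locally strict and smooth over the central fiber of a morphism $\Spec\kk[P]\to\Spec\kk[Q_B]$. In such a chart $V$ is the preimage of $\Spec\kk[F]$ for a face $F\subset P$, and $F$ is a chart for $\cM'$. So $(\ul V,\cM')$ is log smooth over $\kk$, and $\cM'$ is trivial exactly on $O$. Such a log structure equals $\cO_V\cap j_*\cO_O^\times$ \cite[Theorem 11.6]{Ka2}. Thus $\cM'$ is the toric log structure of $\ul V$, and its groupification is $j_*\cO_O^\times$.

Generization to the generic point now gives an exact sequence of Zariski sheaves
\[
0\longrightarrow j_*\cO_O^\times\longrightarrow\cM_V^{\gp}\longrightarrow P_0^{\gp}\longrightarrow0 .
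\]
By the five lemma, $\cM_V^{\gp}=j_*j^*\cM_V^{\gp}$. So every section over $O$ extends uniquely to $V$. Since $\operatorname{Pic}O=0$, the group $M_p$ is an extension of $P_0^{\gp}$ by $M_O$. It is therefore a lattice, and we can choose the $z^m$ multiplicatively. Statement (1) follows because $M_O$ surjects onto the stalks of $(\ol{\cM'})^{\gp}$.

For (2), let $x$ be a geometric point of $R$ and choose a local homomorphism $\ol\cM_{R,x}\to\NN$. Composing it with $m\mapsto f^*z^m$ gives an element of $\Hom(M_O,\ZZ)$. This element lies in the interior of the cone whose orbit contains $f(x)$, and likewise for $g(x)$. So $f(x)$ and $g(x)$ lie in the same affine toric open set. Near $x$ the two maps agree on its monomials, hence $\ul f=\ul g$. By (1), $f=g$.

For (3), let $\sigma$ be a cone in the fan of $\ul V$, with affine open set $U_\sigma$. Let $P_\sigma\subset M_p$ be the preimage of the stalk of $\ol\cM_V$ on the orbit of $\sigma$. By (1), and since $\ol\cM_V$ is constant on orbits, $m\mapsto z^m$ is a chart $P_\sigma\to\cM_V$ on $U_\sigma$. In $\cO_V$, the face $P_\sigma\cap M_O=\sigma^\vee\cap M_O$ maps to the monomials of $U_\sigma$, and the other elements map to zero. So the chart identifies $U_\sigma$ with an orbit closure in $\Spec\kk[P_\sigma]$. This defines actions of $T_{N_p}$ on the sets $U_\sigma$, which agree on overlaps by (2).

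The map $U_\sigma\to\cA_X$ factors through the Artin cone $[\Spec\kk[P_\sigma]/T_{N_p}]$, so it is invariant. The map to $B$ is equivariant because $b\in Q_B$ pulls back to a constant multiple of $z^{\pi_p^*b}$.
\end{proof}

\subsection{The gluing equations}\label{sec:equations}
For $m=(m_p)\in\bigoplus_pM_p$, define
\[
s(m)=\prod_{p\in\bS}\frac{\ev_{p^+}^*z^{m_p}}{\ev_{p^-}^*z^{m_p}}\in\Gamma(Y,\cM_Y^{\gp}).
\]
Constants cancel in these ratios, so $s$ does not depend on the choice of the $z^m$. By Lemma~\ref{lem:coord}(2), the equalizer $Z$ of Theorem~\ref{thm:D} is $Z(s)$.

The loops of $\Gamma$ make some of these equations redundant. The group $\im\pi^*$ consists of the elements $m=(\pi_p^*b_p)_p$, where $(b_p)_p$ is a $1$-cycle on $\Gamma$ with coefficients in $Q_B^{\gp}$. Write $\beta_i:Y\to Y_i\to B$ for the structure maps. For such $m$, the cycle condition gives
\[
s(m)=\prod_{p\in\bS}\frac{\beta_{i(p^+)}^*b_p}{\beta_{i(p^-)}^*b_p}=1 .
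\]
Now $\im\pi^*$ has finite index in $N^\perp$, and $\ol\cM_Y^{\gp}$ is torsion free. So for $m\in N^\perp$ the section $s(m)$ is a locally constant root of unity. This defines a locally constant character of $N^\perp/\im\pi^*$ on $Y$, whose pullback by $q$ is the character announced in Section~\ref{sec:results}.

Let $Y^\circ\subset Y$ be the open and closed substack where the character is trivial. It contains the image of $Z$. On $Y^\circ$ the homomorphism $s$ descends to $M=\Hom(N,\ZZ)$, as in Section~\ref{sec:FS}.

\subsection{Adapted charts and the end of the proof}

\begin{lemma}\label{lem:charts}
A closed point $y\in Y^\circ$ of type $[\bomega]$ lies in an adapted chart with cone $\wt\omega$, face $\theta=\prod_i\wt\tau_i$, and $\eps=\eps_\bomega$. In this chart $\theta_0=\wt\tau$, and every type that occurs is a contraction of $[\bomega]$.
\end{lemma}

\begin{proof}
Put $\omega=\prod_i\omega_i$ and $\tau'=\prod_i\tau_i$. Theorem~\ref{thm:local} gives a smooth neighborhood $U$ of $y$ and a chart $U\to S_\omega$ for the basic log structure, under which $U$ is smooth over $V_\omega(\tau')$. The lattice of $\wt\omega$ is $N_\omega\oplus\ZZ^{2|\bS|}$. After shrinking $U$ in the \'etale topology, we can therefore lift this chart to a chart $c:U\to S_{\wt\omega}$ for the log structure of $Y$.

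The scheme $U$ is reduced and its generic points have cone $\theta$, so $c$ factors through $V_{\wt\omega}(\theta)$. The projection $\wt\omega\to\omega$ is surjective. Moreover $N_\theta=N_{\tau'}\oplus\ZZ^{2|\bS|}$, because the new legs of the $\btau_i$ have positive length. Hence $V_{\wt\omega}(\theta)\to V_\omega(\tau')$ is an isomorphism of schemes, and $c:U\to V_{\wt\omega}(\theta)$ is strict and smooth.

The tropicalization of $s$ at $y$ is $\eps=\eps_\bomega$. After shrinking $U$ again, there is thus a morphism $u:U\to T_N$ such that $s(m)$ is the pullback of the character $(\eps^*m,m)$ under $(c,u)$. The morphism $(c,u)$ need not be smooth, and we correct this with a torus action.

Let $G$ be the torus of the lattice
\[
L=\Big\{\big((n_h)_h,(b_i)_i\big)\in\bigoplus_hN_h\oplus N_B^r\ :\ \pi_h(n_h)=b_{i(h)}\text{ for all }h\Big\}.
\]
The differences $n_{p^+}-n_{p^-}$ define a map $L\to N$. It is surjective over $\mathbb Q$. Indeed, given $n\in N$, choose $b_i$ with $\pi_p(n_p)=b_{i(p^+)}-b_{i(p^-)}$, choose rational vectors $n_{p^-}$ over $b_{i(p^-)}$, and set $n_{p^+}=n_p+n_{p^-}$. We obtain a smooth surjective homomorphism $\phi:G\to T_N$.

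The torus $T_B$ acts on $\wt\fM_i$. It changes the morphism from the base of a family to $B$, and keeps the punctured curve and its map to $\cA_X$. The evaluation maps $\wt\fM_i\to\cX$ are equivariant. By Lemma~\ref{lem:coord}(3), $G$ therefore acts on the fiber products \eqref{eq:Y}, through $b_i$ on $\wt\fM_i$ and through $n_h$ on $V_h$. The action preserves $Y^\circ$, and $g\in G$ multiplies $s(m)$ by the value of $m$ on $\phi(g)$.

Now consider
\[
Y^\circ\longleftarrow G\times U\longrightarrow V_{\wt\omega}(\theta)\times T_N,
\]
where the left map sends $(g,x)$ to $g\cdot x$ and the right map sends it to $(c(x),\phi(g)u(x))$. The left map is strict and smooth because the action map is. The right map is strict and smooth because $c$ and $\phi$ are. Properties (1) and (2) of an adapted chart hold by construction. Property (3) and the equality $\theta_0=\wt\tau$ are Lemma~\ref{lem:cut}. The action does not change types, so the last assertion follows from Theorem~\ref{thm:local}.
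\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cover the part of the image of $q$ in $Y^\circ$ by finitely many charts from Lemma~\ref{lem:charts}, centered at points of that image. Let $Y'\subset Y^\circ$ be the open substack they cover. It is of finite type. Every type occurring on $Y'$ is a contraction of the type of a tuple of stable maps, so it lies in $\cT$. Since $\fV$ is generic, Proposition~\ref{prop:FS} applies to $Y'$.

By Theorem~\ref{thm:D}, the left side of that proposition is $\delta^{\ev}_*[\fM^{\ev}_\btau]$. The indices on the right equal $m_{[\brho]}$, because they are finite and $N$ is saturated. Collecting the strata by type gives
\[
\delta^{\ev}_*[\fM^{\ev}_\btau]=\sum_{[\brho]\in\Delta(\fV)}m_{[\brho]}\prod_{i=1}^r[\fM^{\ev}_{\brho_i/\btau_i}]\qquad\text{in }A_*(Y').
\]
Apply $q^!$ and use Theorem~\ref{thm:C} and \eqref{eq:strata}. This proves \eqref{eq:main} on $q^{-1}(Y^\circ)$. On the remaining components both sides vanish.

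If $\pi$ is surjective, then $\im\pi^*=N^\perp$ and $Y^\circ=Y$. If $\Gamma$ is a tree or $Q_B=0$, the target of $\pi$ is zero. Finally, suppose that $X$ is reduced, and let $\xi$ be the generic point of a component containing $V_p$. In a Kato chart at $\xi$, a non-invertible monomial is zero in the field $\cO_{X,\xi}$, so it is divisible by a nonzero element of $Q_B$. Repeated division shows that the injection $Q_B\to\ol\cM_{X,\xi}$ is an isomorphism. On groups it factors through $\pi_p^*:Q_B^{\gp}\to M_p$. So each $\pi_p$ is surjective, and hence so is $\pi$.
\end{proof}

\appendix
\section{An example with a double fiber}\label{app}

This appendix is not used in the proof. It shows that the symbol $\circ$ in \eqref{eq:main} cannot always be omitted.

Let $\wt E$ be an elliptic curve with a point $e$ of order two, and put $E=\wt E/\langle e\rangle$. Let $\mathcal S$ be the quotient of $\wt E\times\Aff^1$ by the free involution $(x,y)\mapsto(x+e,-y)$. The function $b=y^2$ maps $\mathcal S$ to $\Aff^1$, with central fiber $2E$. The image $D$ of $\{0\}\times\Aff^1$ meets $E$ transversally in one point. Give $\mathcal S$ the log structure of $E\cup D$, and let $X\to B$ be the central fiber over the standard log point. The complex $\Sigma(X)$ is a quadrant with generators $n_E,n_D$, which map to $2,0\in N_B$.

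Let $\btau$ have a vertex $v_1$ of genus one and class $2[E]$ on the ray of $n_E$, and a vertex $v_2$ of genus and class zero in the interior of the quadrant. Join $v_1$ to $v_2$ by two edges of contact order $n_D$, and give $v_2$ a leg of contact order $2n_D$. Cut both edges. The gluing strata are points, so Assumption~\ref{ass} holds. Here $\pi:\ZZ^4\to\ZZ$ has image $2\ZZ$, and
\[
\rk N=3,\qquad\dim\wt\tau=4,\qquad\dim\wt\tau_1=3,\qquad\dim\wt\tau_2=4 .
\]
Thus $d=7$. The lattice of $\wt\tau_1\times\wt\tau_2$ surjects onto $N$, and all other tuples have larger dimension. So $\fV=0$ is generic, also in Wu's sense, and the only possible term in \eqref{eq:main} is $(\btau_1,\btau_2)$, with multiplicity one.

The double cover $\wt E\times\Aff^1\to\mathcal S$ parametrizes the square roots of $b$ in the log structure. Consider a punctured map $C\to X$ over a geometric log point $R$. The class of $b$ in $\ol\cM_R$ is divisible by two, as one sees at a generic point of $C$. So $b$ has a square root in $\cM_R$, and the map lifts to the double cover.

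For a $\btau_1$-marked map, the lift has degree one onto $\wt E$. Its total contact order at each of $0$ and $e$ is therefore one, so one puncture lies over $0$ and the other over $e$. In a $\btau$-marked map these two points would be joined by the connected contracted curve of $v_2$. This is impossible, so $\scrM(X/B,\btau)$ is empty.

On the other hand, both $\scrM(X/B,\btau_i)$ are non-empty and zero-dimensional. By stability, the underlying maps are $(\wt E,0,e)\to E$ and a contracted three-pointed line. The virtual dimension for a type with $n$ legs and cone $\tau_i$ is
\[
(3g-3+n)+1-\dim\tau_i+\chi(f^*\Theta_{X/B})
\]
by \cite[Proposition 3.30 and \S4.2]{ACGS2}. This equals $2+1-1-2=0$ for $\btau_1$ and $0+1-2+1=0$ for $\btau_2$. Both spaces have their virtual dimension, so both virtual classes have positive degree. Without the symbol $\circ$, the right side of \eqref{eq:main} would have positive degree while the left side is zero.

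The discrepancy with \cite{Wu} arises in the last assertion of Proposition~4.3 there. The fs products of gluing strata over $B$ can be disconnected, and the diagonal need not meet every component.

\end{document}
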